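# The isomorphic classification of Lorentz spaces over arbitrary measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $1<p<\infty$ and $1\le q\le\infty$ with $q\ne p$. We give explicit complete isomorphic invariants for the spaces $L_{p,q}(\mu)$, where $\mu$ is an arbitrary measure. For $q=\infty$ this solves the classification problem for weak $L_p$ spaces studied by Leung and Sabarudin. For $q<\infty$ there are exactly eight separable infinite-dimensional types, which answers the questions of Huang and Sukochev. The method also gives continuum many separable hyperfinite noncommutative $L_{p,q}$ spaces when $p\neq2$ and $q<\infty$.

## 1. Introduction

Throughout, $1<p<\infty$, $1\le q\le\infty$, $q\ne p$, and $X(\mu)=L_{p,q}(\mu)$. Scalars are real except in Section 7.

### Known results

For $q<\infty$, Carothers and Dilworth [CD] proved that $L_{p,q}(0,1)\not\simeq L_{p,q}(0,\infty)$. Kuryakov–Sukochev [KS] and Sadovskaya–Sukochev [SS] proved that $\ell_{p,q}$ does not embed in $L_{p,q}(0,1)$. Huang and Sukochev [HS], working with separable measure algebras, distinguished eight spaces. They asked whether atomic measures with summable weights, or with weights tending to infinity, give infinitely many types. They also asked whether the space with weights $n^{-\alpha}$ depends on $\alpha>1$.

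For $q=\infty$, Leung treated countably generated $\sigma$-finite measures and purely atomic measures [L1, L2]. He also determined when a nonatomic space embeds in an atomic one [L3]. Leung and Sabarudin [LS] took up the nonatomic classification problem. They found invariants, discovered a difference between $p<2$ and $p\ge2$, and solved a special case.

For semifinite hyperfinite von Neumann algebras there are exactly thirteen separable infinite-dimensional $L_p$ spaces when $p\ne2$ [HRS]. Towards an $L_{p,q}$ analogue, finitely many types are distinguished in [HSSZ]; see also [HSZ, GHSY].

### The invariants

Every function in $X(\mu)$ has $\sigma$-finite support. By exhaustion and Maharam's theorem [M], we may therefore assume that
$$\mu=\bigoplus_{i\in I}w_i\,\mathbf 2^{\kappa_i},\qquad 0<w_i<\infty .$$
Here $\mathbf 2^\kappa$ is the uniform product probability on $\{-1,1\}^\kappa$. Each *type* $\kappa_i$ is either $0$ (an atom) or an infinite cardinal.

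The summands are called *components*, and a *part* is a union of components. The *mass* of a part is its measure if that is finite, and otherwise the cardinal number of its components. Its *density*, $\operatorname{dens}$, is the supremum of $\aleph_0$, the number of its components, and their types. For an infinite cardinal $\tau$ and a real $C>0$ put $C\tau=\tau$.

For infinite $\kappa$ and real $t>0$ define

- $m_\mu(\kappa)$, the mass of the union of the components of type at least $\kappa$;
- $n_\mu(t)$, the mass of what remains after deleting all atoms of weight greater than $t$.

Write $\mu\precsim\nu$ if there is a real $C>0$ such that
$$m_\mu(\kappa)\le C\,m_\nu(\kappa)\ \text{ for all infinite }\kappa,\qquad n_\mu(t)\le n_\nu(Ct)\ \text{ whenever } n_\mu(t)\text{ is infinite}.$$

Call $\mu$ *lacunary* if it is purely atomic and the number of atoms with weight in $[2^k,2^{k+1})$ has a finite bound independent of $k\in\mathbb Z$. This is the degenerate case.

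### New results

**Theorem A.** Let $q<\infty$ and let $\nu$ be non-lacunary. The following are equivalent.

1. $X(\mu)$ is isomorphic to a subspace of $X(\nu)$.
2. $X(\mu)$ is isomorphic to a complemented subspace of $X(\nu)$.
3. $\mu\precsim\nu$.

**Theorem B.** Let $q=\infty$ and let $\nu$ be non-lacunary. Then conditions 1 and 2 are each equivalent to the existence of a decomposition $\mu=\mu_0\oplus\mu_1$ into (possibly empty) parts such that

- $\mu_1\precsim\nu$;
- $\operatorname{dens}\mu_0$ is at most the density of some $\sigma$-finite part of $\nu$;
- if $p\ge2$, then $\mu_0$ is $\sigma$-finite.

**Theorem C.** For non-lacunary $\mu,\nu$, we have $X(\mu)\simeq X(\nu)$ if and only if the condition of Theorem A or B holds in both directions. If $\mu$ is lacunary, then $X(\mu)$ is finite-dimensional or isomorphic to $\ell_q$, and it is not isomorphic to the space of any non-lacunary measure.

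Here are three consequences.

**(a)** For $q<\infty$ the separable infinite-dimensional spaces are exactly
$$\ell_q,\quad \Big(\bigoplus_n\ell_{p,q}^n\Big)_q,\quad \ell_{p,q},\quad U,\quad L,\quad L\oplus\ell_{p,q},\quad L\oplus U,\quad L_{p,q}(0,\infty),$$
where $L=L_{p,q}(0,1)$ and $U$ has atoms of weights $1/n$. Indeed, $m_\mu(\aleph_0)$ is zero, positive and finite, or infinite. Also $n_\mu(t)$ is infinite for no $t$, for some but not all $t$, or for all $t$. The last alternative is forced when $m_\mu(\aleph_0)$ is infinite, which leaves seven non-lacunary classes. In particular, each family asked about in [HS] has exactly two types, and the space with weights $n^{-\alpha}$ does not depend on $\alpha>1$.

**(b)** For $q<\infty$, the probabilities $\bigoplus_{n\ge1}(1-s)s^{n-1}\mathbf 2^{\aleph_n}$, $0<s<1$, give pairwise non-isomorphic spaces. Their $L_p$ spaces are all isometric.

**(c)** For non-lacunary $\sigma$-finite $\mu$, the single cardinal $\operatorname{dens}\mu$ is a complete invariant of $L_{p,\infty}(\mu)$.

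The method also shows that the finite list in [HRS] has no Lorentz analogue.

**Theorem D.** Let $q<\infty$ and $p\ne2$. There are continuum many separable spaces $L_{p,q}(\mathcal M,\mathrm{tr})$, none of which embeds in another. Each $\mathcal M$ is a countable direct sum of matrix algebras with a normal faithful semifinite trace.

The main idea is that an embedding can multiply the heights of functions by essentially only boundedly many different factors (Lemmas 5.2 and 6.3). This excludes the unbounded changes of density that are available in $L_p$.

## 2. Notation and standard facts

We use the usual norm on $L_{p,q}$ defined through $f^{**}$. See [BS] for this norm, duality and interpolation. Write $Y\le_cY'$ if $Y$ is isomorphic to a complemented subspace of $Y'$.

For $k\in\mathbb Z$ and $V\subset\mathbb Z$ put
$$[f]_k=\{2^k\le|f|<2^{k+1}\},\qquad [f]_V=\bigcup_{k\in V}[f]_k,\qquad f_V=|f|\chi_{[f]_V}.$$
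The distribution formula for the norm gives
$$\|f\|\approx\big\|\big(2^k\mu([f]_k)^{1/p}\big)_k\big\|_{\ell_q}\approx\big\|\big(2^k\mu(|f|\ge2^k)^{1/p}\big)_k\big\|_{\ell_q}.\tag{2.1}$$
For pairwise disjoint $V_j$ it follows that
$$\big\|\max_j (f_j)_{V_j}\big\|\approx\big\|\big(\|(f_j)_{V_j}\|\big)_j\big\|_{\ell_q}.\tag{2.2}$$
The first expression in (2.1) gives the upper bound, and the second gives the lower bound.

For $q<\infty$ the lattice $L_{p,q}$ has finite concavity. The Khintchine–Maurey inequality [LT, II.1.d.6] therefore gives
$$\mathbb E\Big\|\sum\varepsilon_jy_j\Big\|\approx\Big\|\Big(\sum |y_j|^2\Big)^{1/2}\Big\|.\tag{2.3}$$

Let $E$ have finite positive measure and lie in components of type at least $\kappa$. Then $E$ carries $\kappa$ *independent signs*. These are functions vanishing off $E$ that are independent, symmetric and $\pm1$-valued for the normalized measure on $E$.

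To *place* $\mu$ in $\nu$ means to choose disjoint sets $D_i$ such that $D_i$ lies in components of type at least $\kappa_i$, and $a\le\nu(D_i)/w_i\le b$ for some fixed $a,b>0$. Independent signs on the $D_i$ and a conditional expectation then give $X(\mu)\le_cX(\nu)$. The constants depend only on $p,q$ and $b/a$.

## 3. Constructing embeddings

In this section $q\le\infty$. Let $Z$ be the $\ell_q$-sum of the spaces $\ell_{p,q}^n$, each repeated infinitely often. Since $Z\simeq\ell_q(Z)$, Pełczyński's decomposition method gives
$$Y\le_cZ\Rightarrow Y\oplus Z\simeq Z,\qquad Z\le_cY\Rightarrow Y\oplus Z\simeq Y.\tag{3.1}$$
In particular $Z\simeq(\bigoplus_n\ell_{p,q}^n)_q$. Call $\mu$ *thin* if it is purely atomic and every $n_\mu(t)$ is finite.

**Lemma 3.1.**

1. If $\mu$ is lacunary, then $X(\mu)$ is finite-dimensional or isomorphic to $\ell_q$.
2. If $\mu$ is thin, then $X(\mu)\le_cZ$.
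3. If $\mu$ is non-lacunary, then $Z\le_cX(\mu)$ and $X(\mu)\simeq X(\mu)\oplus X(\mu)$.

*Proof.* Let $D_j$ be finite sets of atoms, indexed by a subset of $\mathbb Z$. Suppose that every atom of $D_{j'}$ has weight at least $2\mu(D_j)$ whenever $j<j'$. For fixed $k$, the nonzero numbers $\mu(D_j\cap[f]_k)$ at least double as $j$ increases. Hence (2.1) gives
$$X\Big(\bigcup_jD_j\Big)\simeq\Big(\bigoplus_jX(D_j)\Big)_q.\tag{3.2}$$
A lacunary measure splits into finitely many such families of singletons. This proves 1.

If $\mu$ is thin, then $n_\mu(t)\to0$ as $t\to0$. Choose positive numbers $(b_j)_{j\in\mathbb Z}$ with $b_{j+1}\ge2\max(b_j,n_\mu(b_j))$. Let $D_j$ consist of the atoms with weight in $(b_{j-1},b_j]$. Then (3.2) applies to the even and the odd indices separately. Each $D_j$ can be placed, with uniform constants, in a finite set of equal atoms. This proves 2.

Suppose $\mu$ is non-lacunary, and let $(d_j)$ be any sequence of positive integers. We can find disjoint groups of sets, the $j$th consisting of $d_j$ disjoint sets with measures in $[s_j,2s_j]$. Moreover $s_j$ can be made to tend to $0$ or to $\infty$ as rapidly as we wish. To do so, use a nonatomic component, or unions of atoms from an infinite dyadic class, or finite dyadic classes of unbounded size. Now (3.2) gives $Z\le_cX(\mu)$.

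It remains to prove that $X(\mu)\simeq X(\mu)\oplus Z$ is isomorphic to its square. The nonatomic part has this property, as one sees by halving its components. So does the union of the infinite dyadic classes of atoms. Let $\mu'$ be the union of the finite classes.

If $\mu'$ is thin, then $X(\mu')\oplus Z\simeq Z$, which suffices. Otherwise $n_{\mu'}(t)$ is infinite for all $t$. Let $\mu''$ be the sum of countably many copies of $\mu'$. It can be placed in $\mu'$ by grouping small atoms, as in [JMST, §8]. Write $X(\mu')\simeq X(\mu'')\oplus R$. Then
$$X(\mu')\simeq X(\mu'')\oplus X(\mu'')\oplus R\simeq X(\mu'')\oplus X(\mu')\simeq X(\mu''),$$
and the last space is isomorphic to its square. ∎

**Proposition 3.2.** If $\nu$ is non-lacunary and $\mu\precsim\nu$, then $X(\mu)\le_cX(\nu)$.

*Proof.* By Lemma 3.1 we may treat four parts of $\mu$ separately. For an atom $i$, let $t_i$ be the least power of $2$ with $t_i\ge w_i$.

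(i) *Nonatomic components with $m_\nu(\kappa_i)$ finite.* Lay these along the half-line, with type $\kappa$ occupying $(m_\mu(\kappa^+),m_\mu(\kappa))$. Do the same for $C\nu$. Since $m_\mu\le m_{C\nu}$, at almost every point the second type is at least the first. This gives a placement.

(ii) *The other nonatomic components.* Let $B_i$ be the part of $\nu$ counted by $\tau_i=m_\nu(\kappa_i)$.

(iii) *Atoms with $n_\mu(t_i)$ infinite.* Let $B_i$ be the part counted by $\tau_i=n_\nu(Ct_i)$.

In each of (ii) and (iii), all $\tau_i$ are infinite, and $\mu\precsim\nu$ implies that at most $\tau$ indices have $\tau_i=\tau$. Each occurring value has only finitely many smaller occurring values. This follows from the monotonicity of $m_\nu$ and $n_\nu$, since there is no infinite decreasing sequence of cardinals. We can therefore well-order the indices so that each $i$ has fewer than $\tau_i$ predecessors.

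Choose $D_i$ recursively inside finitely many unused components of $B_i$. Give it measure $w_i$ in case (ii), and measure in $[Ct_i,2Ct_i]$ in case (iii). This is possible because deleting fewer than $\tau_i$ components of $B_i$ leaves infinite measure.

(iv) *The remaining atoms* form a thin measure, so Lemma 3.1 applies. ∎

## 4. Test functions

For the necessity proofs, fix an isomorphic embedding $T:X(\mu)\to X(\nu)$. Constants in $\lesssim$ and $\approx$ depend only on $p,q,\|T\|,\|T^{-1}\|$. Let $B_\kappa$ be the union of the components of $\nu$ of type at least $\kappa$.

A *packet* is a function $x$ with a specified carrier $E_x$, whose *size* $s(x)=\mu(E_x)$ is finite and positive. We require that $x$ vanish off $E_x$ and that
$$\int x^2\,d\mu=s(x),\qquad \int|x|^u\,d\mu\le u^{u/2}s(x)\quad(u\ge2).$$
Indicators are packets. So are $\ell_2$-normalized finite combinations of independent signs, and finite signed sums of packets with disjoint carriers.

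A *system* $\mathcal P$ is a finite family of packets with disjoint carriers. Put
$$s(\mathcal P)=\sum_{x\in\mathcal P}s(x),\qquad h(\mathcal P)=\max_{x\in\mathcal P}|Tx|,\qquad h_V(\mathcal P)=\max_{x\in\mathcal P}(Tx)_V .$$
For every system and all scalars $b_x$,
$$\big\|\max_x|b_xTx|\big\|\lesssim\Big\|\sum b_xx\Big\|\approx\Big\|\sum b_x\chi_{E_x}\Big\|.\tag{4.1}$$
The equivalence follows from interpolation and the Paley–Zygmund inequality. The first inequality follows from $\max|y_j|\le\mathbb E|\sum\varepsilon_jy_j|$.

A family of sets or packets is *separated* if its members are carried by pairwise disjoint finite unions of components. Grouping components gives the following fact.

**(S)** A part of infinite mass $\tau$ with no atom heavier than $t$ contains a separated family of $\tau$ sets with measures in $[t,2t]$.

We also use the following observation; compare [L2, Proposition 10].

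**(V)** Let $S$ be a $\sigma$-finite part of $\nu$. In a family of disjoint packets, or of independent signs on one set, all but at most $\operatorname{dens}S$ members satisfy $\chi_STx=0$.

Indeed, signed sums of $N$ members of comparable size have norm $o(N)$. So any functional is nonzero on only countably many members. Finally, $X(S)$ has a total family of at most $\operatorname{dens}S$ functionals.

**Lemma 4.1.** Let $(r_\alpha)_{\alpha<\kappa}$ be independent signs on $E$, with $\kappa$ infinite. If $q=\infty$, assume that $\sup_\alpha2^{kp}\nu([Tr_\alpha]_k)\to0$ as $k\to+\infty$. Then for every finite $W\subset\mathbb Z$ and $\varepsilon>0$, some $\ell_2$-normalized finite combination $x$ of the $r_\alpha$ satisfies
$$\nu([Tx]_W\setminus B_\kappa)<\varepsilon.$$

*Proof.* Let $F$ be a finite union of components outside $B_\kappa$, and let $\delta>0$. Then $|Tr_\alpha|<\delta$ on $F$ for infinitely many $\alpha$. For uncountable $\kappa$ this follows from (V). For $\kappa=\aleph_0$ it holds because $F$ consists of atoms and the signs are weakly null.

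Choose distinct $\alpha_j$ and increasing finite unions $F_j$ of such components so that $v_j=\chi_{B_\kappa^c}Tr_{\alpha_j}$ satisfies
$$|v_j|<1/j\ \text{ on }F_{j-1},\qquad \nu(\{|v_j|>1/j\}\setminus F_j)<1/j .$$
The functions $u_j=v_j\chi_{F_j\setminus F_{j-1}}$ are disjoint, and $v_j-u_j\to0$ in measure. Pass to a subsequence such that $\gamma_k=\lim_j\nu([u_j]_k)$ exists for every $k$.

We claim that $4^k\gamma_k\to0$ as $k\to+\infty$. If $p\ge2$, this follows from (2.1) and Fatou's lemma, or from the hypothesis when $q=\infty$. If $p<2$, testing $T$ on signed sums of $N$ of the signs gives $2^k(N\gamma_k)^{1/p}\lesssim N^{1/2}\mu(E)^{1/p}$. Hence $\gamma_k=0$.

Take $x=2^{-l}\sum_{J<j\le J+4^l}r_{\alpha_j}$. Then
$$\limsup_{J\to\infty}\nu([Tx]_W\setminus B_\kappa)\le4^l\sum_{k\in W+\{-1,0,1\}}\gamma_{k+l},$$
which is less than $\varepsilon$ for large $l$. ∎

## 5. Rigidity for $q<\infty$

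The first lemma is in the spirit of the maximal-function estimates of [JMST].

**Lemma 5.1.** Every system satisfies $\|h(\mathcal P)\|\approx s(\mathcal P)^{1/p}$.

*Proof.* The upper bound is (4.1). Put $a=s(\mathcal P)$, $y_x=Tx$, and $G(b)=(\sum b_x^2y_x^2)^{1/2}$. By (2.3) and (4.1), $\|G(b)\|\approx\|\sum b_x\chi_{E_x}\|$.

Let $\xi\ge0$ be a simple random variable with $\mathbb E\xi^2=1$, and let $\boldsymbol\xi=(\xi_x)$ consist of independent copies. Pointwise, with $0/0=0$,
$$|G(\boldsymbol\xi)-G(1)|\le\Big|\sum(\xi_x^2-1)\,y_x^2/G(1)\Big|.$$
Symmetrization, the contraction principle and (2.3) give
$$\mathbb E\|G(\boldsymbol\xi)-G(1)\|\le C_\xi\Big\|\Big(\sum y_x^4\Big)^{1/2}\Big/G(1)\Big\|\le C_\xi\|h(\mathcal P)\|.\tag{5.1}$$

Suppose all sizes are at most $\eta a$, where $\eta=\eta(\xi)$ is small. By Chebyshev's inequality, with probability at least $1/2$ the function $\sum\xi_x\chi_{E_x}$ takes each nonzero value of $\xi$ on a set whose measure is within a factor $2$ of its expectation. On that event $\|G(\boldsymbol\xi)\|\approx\|\xi\|_{p,q}\|G(1)\|$.

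Since $L_{p,q}(0,1)\ne L_2(0,1)$, the number $\|\xi\|_{p,q}$ can be made either arbitrarily large or arbitrarily small. Fix $\xi$ so that, on the event above, $\|G(\boldsymbol\xi)\|/\|G(1)\|\notin[1/2,2]$. Then (5.1) gives the lower bound.

If some size exceeds $\eta a$, that packet alone gives the lower bound. ∎

**Lemma 5.2.** For each $c>0$ there is $N$ for which the following is impossible. The sets $V_1,\dots,V_N\subset\mathbb Z$ are finite and disjoint, and for every $\eta>0$ there are systems $\mathcal P_1,\dots,\mathcal P_N$ such that

- all their packets have disjoint carriers and size at most $\eta\min_ns(\mathcal P_n)$;
- $\|h_{V_n}(\mathcal P_n)\|\ge c\,s(\mathcal P_n)^{1/p}$ for every $n$.

*Proof.* Suppose such data exist. Put $a_n=s(\mathcal P_n)$ and $r=q/p$. Round the nonzero values of $h_{V_n}(\mathcal P_n)$ down to powers of $2$, and call the result $g_n$. Write $g_n=\sum_{x\in\mathcal P_n}z_x$, where these $z_x$ are disjoint and $0\le z_x\le|Tx|$. The sequence
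$$u_n(k)=2^{kp}\nu(g_n=2^k)/a_n$$
is supported on $V_n$ and satisfies $c^p\lesssim\|u_n\|_r\lesssim1$. Let $\eta\to0$ along a sequence on which all $u_n$ converge, and write $u_n$ for the limits.

We claim that all finitely supported nonnegative sequences $b_n$ on $\mathbb Z$ satisfy
$$\Big\|\sum_nb_n*u_n\Big\|_r\lesssim\Big\|\sum_nb_n\Big\|_r.\tag{5.2}$$

Put $\rho=\sqrt\eta\min_na_n$. Choose independent variables $\xi_x$ as follows. For $x\in\mathcal P_n$, let $\xi_x=2^j$ with probability $\rho\,2^{-jp}b_n(j)/a_n$, and let $\xi_x=0$ otherwise. This is possible for small $\eta$. Set
$$f=\sum_x\xi_x\chi_{E_x},\qquad H_n=\sum_{x\in\mathcal P_n}\xi_xz_x.$$
By (4.1), $\|\max_nH_n\|\lesssim\|f\|$ for every outcome.

In this paragraph the $O$-constants may depend on the $V_n$ and $b_n$, but not on $\eta$. We have $\nu(\operatorname{supp}z_x)=O(s(x))$ and $s(x)\le\sqrt\eta\,\rho$. Thus the left sides below have variance $O(\sqrt\eta)$. Computing their means gives, in probability,
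$$\rho^{-1}2^{kp}\mu(f=2^k)\to\sum_nb_n(k),\qquad \rho^{-1}2^{kp}\nu(H_n=2^k)\to(b_n*u_n)(k).$$
For $n\ne n'$, independence gives
$$\mathbb E\,\nu(\operatorname{supp}H_n\cap\operatorname{supp}H_{n'})=O\Big(\frac{\rho^2}{a_na_{n'}}\,\nu(\operatorname{supp}g_n)\Big)=O(\sqrt\eta\,\rho).$$
So the overlaps are negligible, and (2.1) yields (5.2).

If $r<1$, take all $b_n=\delta_0$. Since the $u_n$ are disjointly supported, $c^pN^{1/r}\lesssim N$.

If $r>1$, first take one $b_n=\chi_{[1,l]}$ and the others zero. Letting $l\to\infty$ gives $\|u_n\|_1\lesssim1$. Since $\|u_n\|_r^r\le\|u_n\|_1\|u_n\|_\infty^{r-1}$, there are $k_n\in V_n$ with $u_n(k_n)\ge c'$, where $c'>0$ is independent of $N$. Now $b_n=\delta_{-k_n}$ gives $c'N\lesssim N^{1/r}$.

In both cases $N$ is bounded. ∎

The next two lemmas produce systems to which Lemma 5.2 applies.

**Lemma 5.3.** There is $c>0$ with the following property. Let $\kappa$ be infinite, and let $A$ have finite positive measure and lie in components of $\mu$ of type at least $\kappa$. Then there is a finite $W$ such that, for every $\eta>0$, some system $\mathcal P$ has carriers partitioning $A$, sizes at most $\eta$, and
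$$\|\chi_{B_\kappa}h_W(\mathcal P)\|\ge c\,\mu(A)^{1/p}.$$

*Proof.* We will choose a large integer $M$ and then a small $c$. Suppose the conclusion fails for $A$. Put $a=\mu(A)$ and split $A$ into sets $A_1,\dots,A_M$ of equal measure.

Start with $W_1=\emptyset$, and suppose the finite set $W_j$ has been chosen. Every sufficiently fine system $\mathcal P_j$ partitioning $A_j$ extends to a fine system partitioning $A$. It therefore satisfies $\|\chi_{B_\kappa}h_{W_j}(\mathcal P_j)\|\le ca^{1/p}$. By Lemma 4.1 we can choose its packets so that the same bound holds off $B_\kappa$.

Put $h_j=h(\mathcal P_j)$. Choose a finite $W_{j+1}\supset W_j$ with $\|(h_j)_{\mathbb Z\setminus W_{j+1}}\|\le ca^{1/p}$. Then
$$\|h_j-(h_j)_{W_{j+1}\setminus W_j}\|\le3ca^{1/p}.$$
Lemma 5.1 gives $\|h_j\|\approx(a/M)^{1/p}$ and $\|\max_jh_j\|\approx a^{1/p}$. If $c$ is small enough in terms of $M$, then (2.2) gives $M^{1/q-1/p}\approx1$. This is false for large $M$. ∎

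**Lemma 5.4.** There is $c>0$ with the following property. Every sequence of disjoint packets with sizes in some interval $[t,2t]$ has a subsequence and a finite $W$ such that $\|h_W(\mathcal P)\|\ge c\,s(\mathcal P)^{1/p}$ for every system $\mathcal P$ consisting of sufficiently many terms of the subsequence.

*Proof.* Let $y_i$ be the images of the packets. We may assume that $\nu([y_i]_k)$ converges for each $k$. By Fatou's lemma we can choose $\gamma_k$ strictly larger than the limits, with $(2^k\gamma_k^{1/p})\in\ell_q$. Passing to a subsequence, choose increasing finite sets $W_i$ such that
$$\nu([y_i]_k)\le\gamma_k\quad(k\in W_i),\qquad \|(y_i)_{\mathbb Z\setminus W_{i+1}}\|\le2^{-i}.$$

Put $v_i=(y_i)_{W_{i+1}\setminus W_i}$. For a finite set $H$, (2.2) gives $\|\max_{i\in H}v_i\|\approx(\sum_H\|v_i\|^q)^{1/q}$. If $q>p$, this is $o(|H|^{1/p})$. If $q<p$, then (4.1) forces $\|v_i\|\to0$, so the same estimate holds along a further subsequence.

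For any finite $W$, (2.1) gives
$$\Big\|\max_{i\in H}(y_i)_{W_i\setminus W}\Big\|\lesssim|H|^{1/p}\big\|(2^k\gamma_k^{1/p})_{k\notin W}\big\|_q .$$
Choose $W$ so that the last norm is a sufficiently small multiple of $t^{1/p}$. Since
$$|y_i|\le(y_i)_W+(y_i)_{W_i\setminus W}+v_i+(y_i)_{\mathbb Z\setminus W_{i+1}},$$
Lemma 5.1 finishes the proof. ∎

**Proposition 5.5.** There are a finite $W_0$ and $\varepsilon_0>0$ with the following property. Let $B$ be a part of $\nu$, let $t>0$, and let $\mathcal F$ be an infinite separated family of packets with sizes in $[t,2t]$. If
$$\nu([Tx]_{W_0}\setminus B)<\varepsilon_0t\qquad(x\in\mathcal F),$$
then $|\mathcal F|\le\operatorname{mass}B$.

*Proof.* Suppose every pair $(W_0,\varepsilon_0)$ has a counterexample. Each counterexample yields an infinite subfamily and a single set $F$ of finite measure with $\nu([Tx]_{W_0}\setminus F)<\varepsilon_0t$. If $\nu(B)<\infty$, take $F=B$. Otherwise apply the pigeonhole principle to the finite unions of components of $B$. Systems from this subfamily satisfy
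$$\|h_{W_0}(\mathcal P)\|\le C_{W_0}\big(\nu(F)+\varepsilon_0s(\mathcal P)\big)^{1/p}.\tag{5.3}$$

Let $c$ come from Lemma 5.4. We construct disjoint finite sets $V_n$ and separated sequences inductively. Take $W_0=\bigcup_{j<n}V_j$, and take $\varepsilon_0$ with $C_{W_0}\varepsilon_0^{1/p}<c/2$. Apply Lemma 5.4 to the resulting subfamily, and put $V_n=W\setminus W_0$. By (5.3), all sufficiently large systems from this $n$th sequence satisfy $\|h_{V_n}(\mathcal P)\|\ge\frac c2s(\mathcal P)^{1/p}$.

Because the sequences are separated, we can successively choose arbitrarily large systems from the first $N$ of them with disjoint carriers. This contradicts Lemma 5.2. ∎

**Proof of Theorem A.** By Proposition 3.2, it remains to deduce $\mu\precsim\nu$ from the existence of $T$.

*Step 1.* Suppose $n_\mu(t)$ is infinite. By (S), take $n_\mu(t)$ separated indicators $x$ with sizes in $[t,2t]$. On atoms of $\nu$ heavier than $Ct$ we have $|Tx|\lesssim C^{-1/p}$. For a large $C$ independent of $t$, the set $[Tx]_{W_0}$ therefore lies in the part counted by $n_\nu(Ct)$. Proposition 5.5 gives $n_\mu(t)\le n_\nu(Ct)$.

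*Step 2.* Suppose $m_\mu(\kappa)$ is infinite. Take $m_\mu(\kappa)$ separated sets with measures in $[1,2]$ inside the components of type at least $\kappa$. Choose a packet on each by Lemma 4.1. Proposition 5.5 with $B=B_\kappa$ gives $m_\mu(\kappa)\le m_\nu(\kappa)$.

*Step 3.* Suppose no $C$ satisfies $m_\mu(\kappa)\le Cm_\nu(\kappa)$ for all $\kappa$ with $m_\nu(\kappa)$ finite. Let $c$ come from Lemma 5.3, and let $N$ correspond to $c/2$ in Lemma 5.2. Cut every nonatomic component into $N$ equal pieces, forming disjoint sets $\Omega_1,\dots,\Omega_N$.

Given $V_1,\dots,V_{n-1}$, let $W'$ be their union. Choose $\kappa$ and a set $A_n\subset\Omega_n$ of finite positive measure in types at least $\kappa$. By assumption we can make $\nu(B_\kappa)/\mu(A_n)$ so small that every system satisfies
$$\|\chi_{B_\kappa}h_{W'}(\mathcal P)\|\le C_{W'}\nu(B_\kappa)^{1/p}\le\tfrac c2\,\mu(A_n)^{1/p}.$$
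Apply Lemma 5.3 to $A_n$ and put $V_n=W\setminus W'$. There are then arbitrarily fine systems partitioning $A_n$ with $\|h_{V_n}(\mathcal P)\|\ge\frac c2\mu(A_n)^{1/p}$. This contradicts Lemma 5.2. ∎

## 6. Weak $L_p$

In this section $q=\infty$ and $Y_\lambda=X(\mathbf 2^\lambda)$. This is the dual of $L_{p',1}(\mathbf 2^\lambda)$.

For independent symmetric variables $g_\beta$, truncation and Chebyshev's inequality give the first estimate below. The second holds for $p<2$, by (2.1).
$$\mathbb P\Big(\Big|\sum g_\beta\Big|\ge a\Big)\le\sum\mathbb E\min(1,g_\beta^2/a^2),\qquad \int\min(1,f^2/a^2)\lesssim a^{-p}\|f\|^p.\tag{6.1}$$

### Sufficiency

The use of $\ell_\infty$-sums and weak\* limits follows the approach of [L1, LS]. Hypercontractivity lets us apply it at every cardinal.

**Lemma 6.1.** If $\nu$ is non-lacunary and $\lambda$ is the density of a $\sigma$-finite part of $\nu$, then $\ell_\infty(Y_\lambda)\le_cX(\nu)$.

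*Proof.* Suppose first that $\lambda=\aleph_0$. Send $f$ to its sequence of dyadic conditional expectations. A weak\* limit along a free ultrafilter is a left inverse, so $Y_\lambda\le_cZ$. Hence $\ell_\infty(Y_\lambda)\le_cZ\le_cX(\nu)$.

Otherwise choose infinite types $\kappa_1\le\kappa_2\le\cdots$ of $\nu$ with supremum $\lambda$. Define $R_n$ by first conditioning on the first $\kappa_n$ coordinates, and then multiplying each Walsh function of degree $d$ by $\varrho_n^d$, where $\varrho_n=n/(n+1)$. The $R_n$ are contractions on $Y_\lambda$. Also $R_nf\to f$ in $L_1$, and hence weak\*.

By Bonami's inequality [Bo], $R_n:L_u\to L_v$ is a contraction if $1<u<v$ and $\varrho_n^2\le(u-1)/(v-1)$. For each $n$ we can choose such $u<p<v$. Since $Y_\lambda\subset L_u$, there are $\phi_n\in c_0(\mathbb Z)$ with $\sup_n\|\phi_n\|_\infty<\infty$ and
$$2^{kp}\,\mathbb P([R_nf]_k)\le\phi_n(k)\qquad(\|f\|\le1).$$

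Choose integers $l_n$ increasing so rapidly that $\sum_n\phi_n(k-l_n)$ is bounded in $k$. We may also arrange that $\nu$ has disjoint homogeneous sets $D_n$ of type $\kappa_n$ and measure $2^{-l_np}$. Let $j:\mathbb N\to\mathbb N$ be onto with infinite fibres. Send $(f_i)\in\ell_\infty(Y_\lambda)$ to the function that equals a copy of $2^{l_n}R_nf_{j(n)}$ on each $D_n$ and vanishes elsewhere. This map is bounded by (2.1).

For a bounded left inverse, restrict to $D_n$, multiply by $2^{-l_n}$, and regard the result as an element of $Y_{\kappa_n}\subset Y_\lambda$. Then take a weak\* limit along a free ultrafilter on each fibre of $j$. ∎

**Lemma 6.2.** Let $\sigma=\bigoplus_{\beta\in\Gamma}\mathbf 2^\lambda$, where $|\Gamma|\le\lambda$ and $\lambda$ is infinite. If $\Gamma$ is countable or $p<2$, then $X(\sigma)\le_c\ell_\infty(Y_\lambda)$.

*Proof.* We construct uniformly bounded maps $J_n:X(\sigma)\to Y_\lambda$ and linear maps $Q_n:Y_\lambda\to Y_\lambda^\Gamma$. For every finite $H\subset\Gamma$ and all large $n$ they will satisfy
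$$\chi_HQ_nJ_nf=\chi_Hf,\qquad \|\chi_HQ_ng\|\le C\|g\|,$$
with $C$ independent of $H$. This suffices. Indeed, the componentwise weak\* ultrafilter limit of $Q_ng_n$ is then a bounded left inverse of $f\mapsto(J_nf)$.

For countable $\Gamma$, let $J_n$ be restriction to the first $n$ components, rescaled and identified with $\mathbf 2^\lambda$. Let $Q_n$ reverse this identification.

Now let $p<2$. Take jointly independent $\omega_\beta$ and $\xi_\beta$, where $\omega_\beta$ has law $\mathbf 2^\lambda$, and $\xi_\beta\in\{0,\pm1\}$ is symmetric with $\mathbb P(\xi_\beta\ne0)=1/n$. These can all be realized on $\mathbf 2^\lambda$. Put
$$J_nf=n^{1/p}\sum_\beta\xi_\beta f_\beta(\omega_\beta),\qquad (Q_ng)_\beta=n^{1/p'}\,\mathbb E(\xi_\beta g\mid\omega_\beta).$$
By (6.1), the series converges in probability and the $J_n$ are uniformly bounded. Independence gives $Q_nJ_nf=f$.

For $|H|\le n$ and $1\le u<\infty$, Hölder's inequality gives
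$$\mathbb E\Big|\sum_H\xi_\beta h_\beta(\omega_\beta)\Big|^u\le\sum_{\beta\in H}\|h_\beta\|_u^u\ \mathbb E\Big[|\xi_\beta|\Big(\sum_{\gamma\in H}|\xi_\gamma|\Big)^{u-1}\Big]\le\frac{C_u}n\sum_H\|h_\beta\|_u^u .$$
By interpolation, $h\mapsto n^{1/p'}\sum_H\xi_\beta h_\beta(\omega_\beta)$ is uniformly bounded between the $L_{p',1}$ spaces. Its adjoint is $\chi_HQ_n$. ∎

Suppose $\mu=\mu_0\oplus\mu_1$ is as in Theorem B, and let $\lambda$ be the density of the given $\sigma$-finite part of $\nu$. Then $\mu_0$ can be placed in a measure $\sigma$ as in Lemma 6.2. Hence $X(\mu_0)\le_cX(\nu)$ by Lemma 6.1. Proposition 3.2 and Lemma 3.1 now give $X(\mu)\le_cX(\nu)$.

### Necessity

We return to the embedding $T$. For $p\ge2$, fact (V) can be improved.

**(V′)** If $p\ge2$ and $S$ is $\sigma$-finite, then only countably many members of a disjoint family of packets satisfy $\chi_STx\ne0$.

Otherwise infinitely many members of comparable size would satisfy $\|Tx\|_{L_1(F)}\ge\delta$ for one component $F$ and one $\delta>0$. Cotype 2 of $L_1$ would give $\|b\|_{\ell_2}\le C\|b\|_{\ell_{p,\infty}}$ for all finite sequences $b$, which is false.

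The next proof aligns heights, a device also used in [L3].

**Lemma 6.3.** There are $\sigma$-finite parts $S_0$ of $\mu$ and $S$ of $\nu$ with the following property. Call a packet *free* if its carrier misses $S_0$ and its image vanishes on $S$. For every $\varepsilon>0$ there is a finite $W(\varepsilon)$ such that every free packet satisfies
$$\|(Tx)_{\mathbb Z\setminus W(\varepsilon)}\|\le\varepsilon\,s(x)^{1/p}.$$

*Proof.* Fix $\delta>0$. For each $k$, take a maximal family $\mathcal F_k$ of packets with disjoint carriers, disjoint images, and $2^{kp}\nu([Tx]_k)>\delta s(x)$.

Suppose $\mathcal F_{k_1},\dots,\mathcal F_{k_N}$ are uncountable, with the $k_n$ distinct. Each contains uncountably many packets of comparable size. For large $R$, choose systems $\mathcal P_n\subset\mathcal F_{k_n}$ with total size between $R2^{k_np}$ and $2R2^{k_np}$. A $\sigma$-finite set meets only countably many members of a disjoint family in positive measure. So we can make all the chosen carriers disjoint and all the chosen images disjoint.

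The function $f=\sum_n2^{-k_n}\sum_{x\in\mathcal P_n}x$ has $\|f\|^p\approx R$, while $\nu(|Tf|\ge1)\ge N\delta R$. Hence $N\lesssim1/\delta$.

Thus only finitely many $\mathcal F_k$ are uncountable. Let $S_0$ and $S$ contain the carriers and the image supports of all the countable families $\mathcal F_k$, for $\delta=1,\frac12,\frac13,\dots$. Maximality and (2.1) give the conclusion. ∎

**Lemma 6.4.** Proposition 5.5 holds for $q=\infty$ if $\mathcal F$ is uncountable and consists of free packets.

*Proof.* Choose $c>0$ with $\|Tx\|\ge2c\,s(x)^{1/p}$ for all packets. Lemma 6.3 with $\varepsilon=c$ gives $a,c'>0$ such that
$$\nu(|Tx|\ge a)\ge c's(x)\quad\text{for every free packet }x.\tag{6.2}$$

Take a small $\delta<c$ and put $W_0=W(\delta)$. If $\varepsilon_0$ is small enough, each $x\in\mathcal F$ has a finite union $F$ of components of $B$ with
$$\|\chi_{F^c}Tx\|\le2\delta\,s(x)^{1/p}.$$
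If $|\mathcal F|>\operatorname{mass}B$, then uncountably many $x$ share the same $F$.

For $p\ge2$, one of their images vanishes on $F$ by (V′). This contradicts $\delta<c$.

For $p<2$, take $N$ of these packets with random signs. Apply (6.1) at each point of $F^c$ and integrate. Some signed sum $y$ then satisfies
$$\nu(|Ty|\ge a)\le\nu(F)+C_pa^{-p}\delta^ps(y).$$
But $y$ is a free packet. If $\delta$ was chosen with $C_pa^{-p}\delta^p<c'$, this contradicts (6.2) for large $N$. ∎

The following lemma is due to Leung [L3] when $\nu$ is atomic.

**Lemma 6.5.** Each type of $\mu$ is at most the density of some $\sigma$-finite part of $\nu$.

*Proof.* Suppose a component of weight $w$ and type $\kappa$ violates this. Let $A$ be a subset of it with positive measure. By (V) and transfinite induction, $A$ carries uncountably many independent signs with disjoint images. Uncountably many of these signs $r$ have a common $k$ with $\nu([Tr]_k)\gtrsim2^{-kp}\mu(A)$.

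The sum of $N$ of these images has norm $\approx(N\mu(A))^{1/p}$ by (2.1). By (4.1) its norm is also $\approx N^{1/2}\mu(A)^{1/p}$. Thus $p=2$.

Apply this to disjoint sets $A_1,\dots,A_N$ with $\mu(A_n)=4^{-n}w$, obtaining levels $k_n$. Fix a large $l$ and put $l_n=k_n+n+l\geq0$. Let $x_n$ be $2^{-l_n}$ times a sum of $4^{l_n}$ of the signs on $A_n$. Choose these signs so that all their images are disjoint.

Then $f=\sum2^nx_n$ has $\|f\|^2\approx w$, while $\nu(|Tf|\ge2^{-l})\gtrsim N4^lw$. This is impossible for large $N$. ∎

**Completion of the proof of Theorem B.** Put $\lambda=\operatorname{dens}S$. Let $\theta=\lambda$ if $p<2$, and $\theta=\aleph_0$ if $p\ge2$. By (V) and (V′), all but at most $\theta$ members of any disjoint family of packets are free. Step 1 of the proof of Theorem A, using Lemma 6.4, therefore gives
$$n_\mu(t)\le n_\nu(Ct)\quad\text{whenever }n_\mu(t)>\theta.\tag{6.3}$$

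Call an infinite $\kappa$ *rigid* if $m_\mu(\kappa)$ is uncountable and either $m_\mu(\kappa)>\theta$ or $\kappa>\lambda$. We claim that
$$m_\mu(\kappa)\le m_\nu(\kappa)\quad\text{for rigid }\kappa.\tag{6.4}$$

Take $m_\mu(\kappa)$ separated sets off $S_0$, with measures in $[1,2]$, each carrying $\kappa$ independent signs. If $m_\mu(\kappa)>\theta$, discard the at most $\theta$ sets on which some sign is not free. If $\kappa>\lambda$, discard the at most $\lambda$ non-free signs on each set. In either case $m_\mu(\kappa)$ sets remain, each with $\kappa$ free signs. Lemma 6.3 supplies the hypothesis of Lemma 4.1, and the packets given by that lemma are free. Lemma 6.4 now proves (6.4).

Let $\mu_1$ consist of the components of rigid type and the atoms with $n_\mu(w_i)>\theta$. Applying (6.4) to the least type of $\mu_1$ that is at least $\kappa$, if there is one, gives $m_{\mu_1}(\kappa)\le m_\nu(\kappa)$.

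If $\mu_1$ has an atom of weight at most $t$, then $n_{\mu_1}(t)\le n_\nu(Ct)$ by (6.3). If it has none, then
$$n_{\mu_1}(t)=m_{\mu_1}(\aleph_0)\le m_\nu(\aleph_0)\le n_\nu(Ct).$$
Thus $\mu_1\precsim\nu$.

The complementary part $\mu_0$ consists of

- at most $\theta$ atoms;
- countably many nonatomic components with $m_\mu(\kappa_i)\le\aleph_0$;
- only when $p<2$, at most $\lambda$ further components, each of type at most $\lambda$.

So $\mu_0$ is $\sigma$-finite when $p\ge2$. Apply Lemma 6.5 to each component in the second group, and take the union of the resulting parts of $\nu$ with $S$. This is a $\sigma$-finite part of density at least $\operatorname{dens}\mu_0$. ∎

**Proof of Theorem C** (for all $q$). For non-lacunary measures, necessity follows from Theorems A and B. Conversely, the conditions make each space complemented in the other. Both are isomorphic to their squares by Lemma 3.1, so they are isomorphic by Pełczyński's decomposition.

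The lacunary spaces were identified in Lemma 3.1. Every other space contains $Z$ as a complemented subspace. Infinite-dimensional complemented subspaces of $\ell_q$ are isomorphic to $\ell_q$ [LT, I.2.a]. But $Z\not\simeq\ell_q$, by [HS, §4.3] for $q<\infty$ and by [L1, L2] for $q=\infty$. ∎

## 7. Proof of Theorem D

We use a standard consequence of Pisier's double-Rademacher argument [P].

**Lemma 7.1.** Let $d$ be a power of $2$, and let $R$ be an operator from $L_{p,q}(M_d)$ to a commutative $L_{p,q}$ space, with $q<\infty$. There is a partial isometry $x$, of rank $1$ if $p>2$ and of rank $d$ if $p<2$, with
$$\|Rx\|\le C_{p,q}\,d^{-|1/2-1/p|}\,\|R\|\,\|x\|.$$

*Proof.* The statement is unchanged by rescaling the trace, so use the standard one. Let $(h_{ij})$ be a Hadamard matrix, and let $\varepsilon_i,\varepsilon_j'$ be independent signs. The matrix $u=d^{-1}(\varepsilon_i\varepsilon_j')$ is a rank-one partial isometry, and $v=d^{-1/2}(\varepsilon_ih_{ij}\varepsilon_j')$ is unitary. The double-sum form of (2.3) gives
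$$d\,\mathbb E\|Ru\|\approx\Big\|\Big(\sum|Re_{ij}|^2\Big)^{1/2}\Big\|\approx d^{1/2}\,\mathbb E\|Rv\|.$$
Since $\|u\|\approx1$ and $\|v\|\approx d^{1/p}$, some $u$ works if $p>2$, and some $v$ works if $p<2$. ∎

Consider a direct sum of matrix algebras of sizes at most $d$, with any weights. Its $L_{p,q}$ space is $K(d)$-isomorphic, through the matrix entries, to a commutative $L_{p,q}$ space. Put $d_0=s_1=1$. Choose increasing powers of two $d_n$ and weights $s_n$ with
$$K(d_{n-1})\,d_n^{-|1/2-1/p|}\le1/n,\qquad s_{n+1}\ge n^pd_ns_n .$$

For infinite $J\subset\mathbb N$, let $\mathcal M_J$ be the direct sum of countably many copies of $M_{d_n}$ for each $n\in J$. Call these copies *blocks*, and give each the trace $s_n\mathrm{Tr}$. There are continuum many pairwise almost disjoint infinite sets $J$. So it suffices to show that there is no embedding
$$T:L_{p,q}(\mathcal M_J)\to L_{p,q}(\mathcal M_{J'})$$
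when $J\setminus J'$ is infinite.

Suppose $T$ exists, and let $n\in J\setminus J'$. Let $P_n$ be the projection onto the target blocks of index less than $n$. Apply Lemma 7.1 to $P_nT$ on the $i$th copy of $M_{d_n}$. This gives a partial isometry $x_{n,i}$ whose support has trace $t_n\in\{s_n,d_ns_n\}$, with
$$\|P_nTx_{n,i}\|\lesssim t_n^{1/p}/n,\qquad \|(1-P_n)Tx_{n,i}\|_\infty\lesssim(t_n/s_{n+1})^{1/p}\le1/n.\tag{7.1}$$
The second estimate holds because every nonzero projection in the remaining blocks has trace at least $s_{n+1}$.

The family $(x_{n,i})$ is equivalent to the indicators of atoms $A_{n,i}$ of weights $t_n$. For fixed $n$ it is weakly null. By a gliding hump argument we can keep infinitely many $i$ for every $n$ and cut the $Tx_{n,i}$ down to pairwise disjoint finite sets of blocks, obtaining an equivalent family $(y_{n,i})$. The estimates (7.1) persist.

The $|y_{n,i}|$ are disjoint elements of a commutative atomic subalgebra; call its measure $\nu$. Thus $\chi_{A_{n,i}}\mapsto|y_{n,i}|$ defines an embedding between real commutative $L_{p,q}$ spaces. By (7.1), for every finite $W$,
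$$\sup_i\ \nu\big([\,|y_{n,i}|\,]_W\big)\big/t_n\longrightarrow0\qquad(n\to\infty).$$
This contradicts Proposition 5.5 with $B=\emptyset$. ∎

## References

[BS] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[Bo] A. Bonami, Étude des coefficients de Fourier des fonctions de $L^p(G)$, *Ann. Inst. Fourier* 20 (1970), 335–402.

[CD] N. Carothers, S. Dilworth, Subspaces of $L_{p,q}$, *Proc. Amer. Math. Soc.* 104 (1988), 537–545.

[GHSY] C. Gao, J. Huang, F. Sukochev, Z. Yu, On isomorphic embeddings of noncommutative Lorentz spaces, arXiv:2611.13631.

[HRS] U. Haagerup, H. Rosenthal, F. Sukochev, Banach embedding properties of non-commutative $L^p$-spaces, *Mem. Amer. Math. Soc.* 163 (2003), no. 776.

[HS] J. Huang, F. Sukochev, Isomorphic classification of $L_{p,q}$-spaces, II, *J. Funct. Anal.* 280 (2021), 108994.

[HSSZ] J. Huang, O. Sadovskaya, F. Sukochev, D. Zanin, Lack of isomorphic embeddings of $\ell_{p,q}$ into $L_{p,q}(\mathcal M,\tau)$ over a noncommutative probability space, arXiv:2404.06761.

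[HSZ] J. Huang, F. Sukochev, D. Zanin, Lack of isomorphic embedding from Lorentz function spaces into Lorentz operator ideals, arXiv:2609.27826.

[JMST] W. B. Johnson, B. Maurey, G. Schechtman, L. Tzafriri, Symmetric structures in Banach spaces, *Mem. Amer. Math. Soc.* 19 (1979), no. 217.

[KS] A. Kuryakov, F. Sukochev, Isomorphic classification of $L_{p,q}$-spaces, *J. Funct. Anal.* 269 (2015), 2611–2630.

[L1] D. H. Leung, Isomorphism of certain weak $L^p$ spaces, *Studia Math.* 104 (1993), 151–160.

[L2] D. H. Leung, Isomorphic classification of atomic weak $L^p$ spaces, *Lecture Notes in Pure and Appl. Math.* 175, Dekker, 1996, 315–330.

[L3] D. H. Leung, Purely non-atomic weak $L^p$ spaces, *Studia Math.* 122 (1997), 55–66.

[LS] D. H. Leung, R. Sabarudin, The classification problem for nonatomic weak $L^p$ spaces, *J. Funct. Anal.* 258 (2010), 373–396.

[LT] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces I, II*, Springer, 1977, 1979.

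[M] D. Maharam, On homogeneous measure algebras, *Proc. Nat. Acad. Sci. USA* 28 (1942), 108–111.

[P] G. Pisier, Some results on Banach spaces without local unconditional structure, *Compositio Math.* 37 (1978), 3–19.

[SS] O. Sadovskaya, F. Sukochev, Isomorphic classification of $L_{p,q}$-spaces: the case $p=2$, $1\le q<2$, *Proc. Amer. Math. Soc.* 146 (2018), 3975–3984.
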